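\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathscr M}
\newcommand{\NN}{\mathscr N}
\newcommand{\DD}{\mathscr D}
\newcommand{\EE}{\mathscr E}
\newcommand{\FF}{\mathscr F}
\newcommand{\KK}{\mathscr K}
\newcommand{\CC}{\mathscr C}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sums}{\sideset{}{^*}\sum}

\begin{document}

\title[Matrix products of bounded trace]{Matrix products of bounded trace and reduced quadratic irrationals: error terms beyond Weil's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
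Let $\Psi(N)$ count the words in
$\left[\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ whose trace lies in $[3,N]$. Boca showed that $\Psi(N)=c_1N^2\log N+c_2N^2+O_\eps(N^{7/4+\eps})$, and Ustinov lowered the exponent to $3/2$. We lower it to $18/13$. With the Riemann hypothesis for real Dirichlet characters, recently proved by Alp\"oge and Claude, we obtain $4/3$. Independently of that result, we prove that the error is $O_\eps(N^{7/6+\eps})$ in root mean square. We also sharpen the error term in the count of reduced quadratic irrationals by length.
\end{abstract}

\maketitle

\section{Introduction}

The matrices
\[
A=\begin{bmatrix}1&0\\1&1\end{bmatrix}\qquad\text{and}\qquad B=\begin{bmatrix}1&1\\0&1\end{bmatrix}
\]
generate a free monoid $\MM$. Its elements are the states of the Farey fraction spin chain of Kleban and \"Ozl\"uk \cite{KO}, and the energy of a state is the logarithm of its trace. Put
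\[
\Phi(n)=\#\{C\in\MM:\Tr C=n\},\qquad \Psi(N)=\sum_{3\le n\le N}\Phi(n).
\]
The leading term of $\Psi(N)$ was found by Kallies, \"Ozl\"uk, Peter and Snyder \cite{KOPS}. Boca \cite{Bo} found the second term. Writing
\[
\Psi(N)=c_1N^2\log N+c_2N^2+\Psi_0(N),\qquad
c_1=\frac1{\zeta(2)},\quad c_2=\frac1{\zeta(2)}\Big(\gamma-\frac32-\frac{\zeta'(2)}{\zeta(2)}\Big),
\]
he proved $\Psi_0(N)\ll_\eps N^{7/4+\eps}$. The best earlier bound known to us is Ustinov's $\Psi_0(N)\ll N^{3/2}\log^4N$ \cite{Us}; see \cite{Te} for the history. Both authors apply Weil's bound to the Kloosterman sums of each modulus separately. With about $N$ moduli, each contributing $N^{1/2}$, this cannot give less than $N^{3/2}$.

Here we use cancellation between different moduli. For $\frac12\le\theta<1$, consider the statement
\begin{equation}\tag{$\mathrm{RH}_\theta$}
L(s,\chi)\ne0\quad\text{for $\Re s>\theta$ and every real primitive character $\chi\neq1$.}
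\end{equation}

\begin{thm}\label{T1}
The estimate
\begin{equation}\label{main}
\Psi_0(N)\ll_\eps N^{1+\kappa+\eps}\qquad\qquad(N\to\infty)
\end{equation}
holds with $\kappa=\frac5{13}$. If $(\mathrm{RH}_\theta)$ is true, it holds with $\kappa=\frac2{7-2\theta}$. In particular, $(\mathrm{RH}_{1/2})$ gives
\begin{equation}\label{43}
\Psi_0(N)\ll_\eps N^{\frac43+\eps}.
\end{equation}
\end{thm}

In November 2026, Alp\"oge and Claude released a proof, formalized in Lean, that no Dirichlet $L$-function vanishes in $\Re s>\frac12$ \cite{Al}; written accounts are \cite{Ba,Li}. Their theorem removes the hypothesis from \eqref{43}. Since it is very recent and we have not checked it, we keep its role visible: $(\mathrm{RH}_\theta)$ enters only in Lemma \ref{Lchar}(b). The earlier half-plane $\theta=\frac78$ of \cite{OA} gives the exponent $\frac{29}{21}$. The exponent $\frac{18}{13}$ and the next theorem use neither result.

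\begin{thm}\label{T2}
We have
\[
\bigg(\frac1X\int_X^{2X}\Psi_0(Y)^2\,dY\bigg)^{1/2}\ll_\eps X^{\frac76+\eps}\qquad\qquad(X\to\infty).
\]
\end{thm}

By Theorem \ref{T2}, the integral in
\[
\sum_{n\ge3}\frac{\Phi(n)}{n^s}=\frac{c_1s}{(s-2)^2}+\frac{c_2s}{s-2}+s\int_1^\infty\Psi_0(Y)Y^{-s-1}\,dY
\]
converges absolutely for $\Re s>\frac76$. This widens the half-plane of continuation $\Re s>\frac74$ obtained in \cite{Bo}.

Neither exponent can be less than $1$. Indeed, for integers $N$ we have
\[
\Psi_0(N)-\Psi_0(N-1)=\Phi(N)-2c_1N\log N+O(N),
\]
and $\Phi(N)/(N\log N)$ has an absolutely continuous limiting distribution \cite{Pe}. We expect that $\Psi_0(N)\ll_\eps N^{1+\eps}$, but we do not prove this. Remark \ref{R} describes where our method stops.

Let $\Psi_{\ev}(N)$ count the words of trace at most $N$ with first letter $B$ and last letter $A$. In the next two statements, $\kappa$ is any of the values allowed in Theorem \ref{T1}.

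\begin{prop}\label{P3}
$\quad\displaystyle\Psi_{\ev}(N)=\frac{N^2\log2}{2\zeta(2)}+O_\eps(N^{1+\kappa+\eps})\qquad(N\to\infty).$
\end{prop}

Faivre \cite{Fa} determined the asymptotic number of reduced quadratic irrationals $\omega$ of length $\rho(\omega)<X$. Error terms with exponents $\frac78X$ and $\frac34X$ are given in \cite{Bo} and \cite{Us}. The following result has $\frac9{13}X$, and $\frac23X$ with $(\mathrm{RH}_{1/2})$.

\begin{prop}\label{P4}
$\quad\displaystyle\sum_{\rho(\omega)<X}1=\frac{\mathrm e^X\log2}{2\zeta(2)}+O_\eps\big(\mathrm e^{(\frac{1+\kappa}2+\eps)X}\big)\qquad(X\to\infty).$
\end{prop}

The function $\Psi$ counts closed geodesics on the modular surface, each weighted by the number of letters in its primitive word. The prime geodesic theorem weights them by hyperbolic length instead, and it does not directly give our results. However, an exact formula (Lemma \ref{Lsaw}) splits our error term into two parts, and one of them involves the same sums $S(h,h;c)$ as that theorem.

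For this part we follow the work of Iwaniec \cite{Iw}, Luo and Sarnak \cite{LS}, Bykovski\u{\i} \cite{By}, and Soundararajan and Young \cite{SY}. The use of a sixth moment is due to Kaneko \cite{Ka}, who obtained the prime geodesic exponent $\frac9{13}$. The exponent $\frac12+\frac1{7-2\theta}$ appears in \cite{AR,Ka}, and the mean square exponent $\frac7{12}$ in \cite{BBHM}. Our exponents are twice these, because the norm of a geodesic is about the square of its trace.

The other part involves the sums $S(h+k,h;c)$, with both $h$ and $k$ large. The main additional step of this paper is its estimation in Section \ref{SE}. There we sort the pairs $(h,k)$ into classes on which a single test function can be used in Kuznetsov's formula.

\medskip
\noindent\emph{Notation.} We write $e(u)=\mathrm e^{2\pi iu}$, $\tau(n)$ for the number of divisors of $n$, and $m\sim M$ for $M\le m<2M$. The letter $I$ denotes an interval. In Sections 2--5, $X$ is large and $Y\in[X,2X]$. The relation $F\lesssim G$ means $F\ll_\eps X^\eps G$ for every $\eps>0$. For a function of $Y$ we set
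\[
\|F\|_\infty=\sup_{X\le Y\le2X}|F(Y)|,\qquad\|F\|_2^2=\frac1X\int_X^{2X}|F(Y)|^2\,dY.
\]
The norms of a sequence $\beta$ are $|\beta|_1$ and $|\beta|_2$, and $\widetilde F(s)=\int_0^\infty F(x)x^{s-1}dx$.

\section{Products of $A$'s and $B$'s and the sawtooth function}

By the Euclidean algorithm, $\MM$ is the set of all matrices in $SL_2(\Z)$ with nonnegative entries. For $a\in\{1,2\}$ put
\[
\NN_a(Y)=\#\{(x,y,c)\in\Z_{\ge1}^3:\ xy\equiv1\ (\mathrm{mod}\ c),\ x+y+ac\le Y\}.
\]
The following lemma is a form of the reduction in \cite[Sections 3 and 4]{Bo}.

\begin{lem}\label{Lred}
We have $\Psi=2\NN_1$ and $\Psi_{\ev}=\NN_1-\NN_2$.
\end{lem}

\begin{proof}
A word has trace at least $3$ exactly when it contains both letters. The words containing $A$ are the matrices
\[
W=\begin{bmatrix}x&(xy-1)/c\\c&y\end{bmatrix},\qquad x,y,c\ge1,\quad xy\equiv1\pmod c.
\]
We have $\Tr(BW)=x+y+c$ and $\Tr(BWB)=x+y+2c$. So among the words with trace in $[3,Y]$, there are $\NN_1(Y)$ that begin with $B$, and $\NN_2(Y)$ that begin and end with $B$. Interchanging the two letters preserves the trace.
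\end{proof}

Let $\psi(u)=u-\lfloor u\rfloor-\frac12$ and $b(u)=\psi(u)^2-\frac1{12}$. For a reduced class $x$ modulo $c$, with inverse $\bar x$, abbreviate
\[
\psi_1=\psi\Big(\frac xc\Big),\quad\psi_2=\psi\Big(\frac{\bar x}c\Big),\quad\psi_3=\psi\Big(\frac{Y-x-\bar x}c\Big),\quad b_i=\psi_i^2-\frac1{12}.
\]
With $\sum^*$ running over the reduced classes, define
\begin{align*}
\DD_a(Y)&=\sum_{c\le Y/a}\frac1c\Big(1-\frac{ac}Y\Big)\sums_{x\bmod c}\psi_3,\\
\EE_a(Y)&=\sum_{c\le Y/a}\ \sums_{x\bmod c}\Big(\psi_1\psi_2+2\psi_1\psi_3+\frac12b_3\Big).
\end{align*}

\begin{lem}\label{Lsaw}
For $a\in\{1,2\}$,
\[
\NN_a(Y)=\frac{Y^2}2\Big(c_1\log\frac Ya+c_2\Big)-Y\DD_a(Y)+\EE_a(Y)+O(Y\log Y).
\]
\end{lem}

\begin{proof}
Let $2\le c\le Y/a$ and $V=Y/c-a\ge0$, and choose $0<x,\bar x<c$. The triples counted by $\NN_a(Y)$ in the class of $x$ are $(x+i_1c,\bar x+i_2c,c)$, where $i_1,i_2\ge0$ and
\[
i_1+i_2\le m:=\Big\lfloor V-\frac{x+\bar x}c\Big\rfloor.
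\]
Their number is $\frac12(m+1)(m+2)$. This is also true when $m<0$, since $m\ge-2$. Now $m+\frac32=V-\psi_1-\psi_2-\psi_3$, so the number equals
\[
\frac{V^2}2-V(\psi_1+\psi_2+\psi_3)+\psi_1\psi_2+\psi_1\psi_3+\psi_2\psi_3+\frac{b_1+b_2+b_3}2.
\]
We sum over $x$. The sums of $\psi_1$ and $\psi_2$ vanish, and the sums of $\psi_1\psi_3$ and $\psi_2\psi_3$ are equal. From $\sum_{x\bmod c}b(x/c)=1/(6c)$ and M\"obius inversion, the sums of $b_1$ and $b_2$ are $O(\log c)$. The modulus $c=1$ contributes $\frac12V^2+O(Y)$ to $\NN_a(Y)$, and $O(Y)$ to $Y\DD_a(Y)$ and $\EE_a(Y)$.

With $U=Y/a$, the main term is $\frac12a^2\sum_{c\le U}\varphi(c)(U/c-1)^2$. It is evaluated by the classical formulas
\begin{gather*}
\sum_{c\le U}\frac{\varphi(c)}{c^2}=c_1\Big(\log U+\gamma-\frac{\zeta'(2)}{\zeta(2)}\Big)+O\Big(\frac{\log U}U\Big),\\
\sum_{c\le U}\frac{\varphi(c)}c=c_1U+O(\log U),\qquad\sum_{c\le U}\varphi(c)=\frac{c_1U^2}2+O(U\log U).\qedhere
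\end{gather*}
\end{proof}

For the Kloosterman sums $S(m,n;c)=\sum^*_{x\bmod c}e((mx+n\bar x)/c)$ we use Selberg's identity (see \cite{Ku}) and Weil's bound:
\begin{equation}\label{SW}
S(m,n;c)=\sum_{\delta\mid(m,n,c)}\delta\,S\Big(\frac{mn}{\delta^2},1;\frac c\delta\Big),\qquad|S(r,1;q)|\le\tau(q)\sqrt q.
\end{equation}
Put
\[
\varrho_c(n)=\#\{x\bmod c:x^2-nx+1\equiv0\},\qquad\nu_q(n)=\frac1q\sum_{h\bmod q}S(h^2,1;q)\,e\Big(\frac{hn}q\Big).
\]
Since $\varrho_c(n)=c^{-1}\sum_{h\bmod c}S(h,h;c)e(hn/c)$, Selberg's identity and Fourier inversion give
\begin{equation}\label{nu}
\varrho_c(n)=\sum_{q\mid c}\nu_q(n),\qquad\sum_{n\bmod q}\nu_q(n)e\Big(-\frac{hn}q\Big)=S(h^2,1;q).
\end{equation}

Two roots $x_1,x_2$ modulo $p^k$ satisfy $(x_1-x_2)(x_1+x_2-n)\equiv0$, so $\varrho_{p^k}(n)\le2p^{\lfloor k/2\rfloor}$. Hence $\varrho_q(n)$ and $|\nu_q(n)|$ are at most $\tau(q)^2s(q)$, where $s(q)^2$ is the largest square dividing $q$. As $\sum_{q\le Q}s(q)\ll Q\log2Q$, we get
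\begin{equation}\label{roots}
\sum_{q\sim Q}\max_n\big(\varrho_q(n)+|\nu_q(n)|\big)\ll_\eps Q^{1+\eps}.
\end{equation}

Finally, for $J\ge1$ we have the standard expansions
\begin{equation}\label{Four}
\begin{split}
\psi(u)&=-\sum_{0<|h|\le J}\frac{e(hu)}{2\pi ih}+O\bigg(\min\Big\{1,\frac1{J\operatorname{dist}(u,\Z)}\Big\}\bigg),\\
b(u)&=\sum_{0<|h|\le J}\frac{e(hu)}{2\pi^2h^2}+O\Big(\frac1J\Big).
\end{split}
\end{equation}

\section{Sums of Kloosterman sums}

Let $t_j>1$ and $\lambda_j(r)$ be the spectral parameters and Hecke eigenvalues of an orthonormal basis of Hecke--Maass cusp forms for $SL_2(\Z)$. We set $\lambda_j(-r)=\pm\lambda_j(r)$ according to the parity of the form. Let $\alpha_j=|\rho_j(1)|^2/\cosh\pi t_j$, where $\rho_j(1)$ is the first Fourier coefficient, and let $\tau_{it}(r)=\sum_{r_1r_2=|r|}(r_1/r_2)^{it}$.

For $F\in C_c^\infty(0,\infty)$ and $\pm r>0$, Kuznetsov's formula \cite{Ku}, \cite[Theorems 2.3 and 2.5]{Mo} states that
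\begin{equation}\label{Kuz}
\begin{split}
\sum_{q\ge1}\frac{S(r,1;q)}qF\Big(\frac{4\pi\sqrt{|r|}}q\Big)={}&\sum_j\alpha_j\lambda_j(r)F^\pm(t_j)+\frac1\pi\int_\R\frac{\tau_{it}(r)F^\pm(t)}{|\zeta(1+2it)|^2}\,dt\\
&+\sum_{k\ge12}p_k(r)\int_0^\infty J_{k-1}(x)F(x)\frac{dx}x,
\end{split}
\end{equation}
where
\begin{align*}
F^+(t)&=\frac{\pi i}{2\sinh\pi t}\int_0^\infty\big(J_{2it}(x)-J_{-2it}(x)\big)F(x)\frac{dx}x,\\
F^-(t)&=2\cosh(\pi t)\int_0^\infty K_{2it}(x)F(x)\frac{dx}x.
\end{align*}
The coefficient $p_k(r)$ comes from the holomorphic cusp forms of weight $k$. It vanishes for $r<0$, and $p_k(r)\ll k\tau(r)$ by Petersson's formula and Deligne's bound. The power series of the Bessel functions give
\begin{equation}\label{series}
\begin{split}
F^\pm(t)&=\sum_{\iota=\pm1}\sum_{\ell\ge0}\gamma^\pm_\ell(\iota t)\,\widetilde F(2\ell+2i\iota t),\\
\gamma_\ell^\pm(t)&=\frac{\pi i\,(\mp1)^\ell\,2^{-2\ell-2it}}{2\sinh(\pi t)\,\ell!\,\Gamma(\ell+1+2it)}\ll\frac{|t|^{-1}+|t|^{-1/2}}{\ell!^2}.
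\end{split}
\end{equation}

We also need the spectral large sieve of Deshouillers and Iwaniec \cite[Theorem 2]{DI}, in Jutila's form for short intervals \cite[Theorem 1.1]{Ju}. For $U\ge0$ and $V,R\ge1$,
\begin{equation}\label{LS}
\sum_{|t_j-U|\le V}\alpha_j\Big|\sum_{1\le r\le R}\beta_r\lambda_j(r)\Big|^2\ll_\eps\big((U+V)V+R\big)\big((U+V)R\big)^\eps|\beta|_2^2.
\end{equation}

In the next two lemmas, $1\le Q\le2X$ and $1\le R\ll Q^2$. The sequence $\beta=(\beta_r)$ is supported on the integers with $R\le|r|<4R$. The number $L$ is real, and we assume that
\[
T:=1+\frac{|L|X\sqrt R}Q\ll X.
\]

\begin{lem}\label{Lsmooth}
Fix a smooth function $w$ supported in $[\frac12,4]$. For real $u$, put
\[
G_u(Y)=\sum_r\beta_r\sum_q\frac{S(r,1;q)}{q^{1+iu}}\,w\Big(\frac qQ\Big)\,e\Big(\frac{LY\sqrt{|r|}}q\Big).
\]
Then
\[
\|G_u\|_2+T^{-1/2}\|G_u\|_\infty\ll_\eps\Lambda_u:=\big(X(1+|u|)\big)^\eps\Big(T+|u|+\frac RT\Big)^{1/2}|\beta|_2.
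\]
\end{lem}

\begin{proof}
We may assume that all $r$ in the support of $\beta$ have the same sign. Put
\[
y=\frac YX\in[1,2],\qquad T_0=\frac{LX\sqrt R}Q,\qquad z=\frac{yQ\sqrt{|r|}}{q\sqrt R}.
\]
The exponential in $G_u$ is $e(T_0z)$, and $z\in[\frac14,8]$ in every nonzero term. Insert a fixed smooth factor $w_1(z)$, supported in $[\frac18,16]$ and equal to $1$ on $[\frac14,8]$. Then write
\[
w(q/Q)=\frac1{2\pi}\int_\R\widetilde w(iu')(q/Q)^{-iu'}du'.
\]
This replaces $u$ by $u+u'$, which is harmless because $\widetilde w$ decays rapidly. Also, $q^{-iu}$ equals $z^{iu}$ times a unimodular function of $y$ and a unimodular function of $r$. The latter can be absorbed in $\beta_r$. By Minkowski's inequality it is therefore enough to prove the bound for
\begin{equation}\label{homog}
\sum_r\beta_r\sum_q\frac{S(r,1;q)}q\phi(z),\qquad\phi(z)=w_1(z)z^{iu}e(T_0z).
\end{equation}

For integers $\ell\ge0$ and real $v$ we have
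\begin{equation}\label{Mell}
\widetilde\phi(\ell+iv)\ll20^\ell\,T^{-1/2}\,\Omega(v+u),\qquad\text{where}\quad\Omega(v)=(1+|v|/T)^{-4}.
\end{equation}
Indeed, the phase is $(v+u)\log z+2\pi T_0z$. If $|v+u|>200T$, we integrate by parts five times. Otherwise the bound is trivial for $|T_0|\le1$. For $|T_0|>1$ it follows from the first derivative test when $|v+u|\le|T_0|/100$, and from the second derivative test in the remaining range.

Apply \eqref{Kuz} with $F(x)=\phi(yx/\xi)$, where $\xi=4\pi\sqrt R/Q\ll1$. Then $\widetilde F(s)=(\xi/y)^s\widetilde\phi(s)$. By \eqref{Mell} and the power series of $J_{k-1}$, the holomorphic forms contribute to \eqref{homog} an amount
\[
\ll T^{-1/2}\sum_r|\beta_r|\tau(|r|)\sum_{k\ge12}\sum_{\ell\ge0}\frac{k\,(10\xi)^{k-1+2\ell}}{\ell!\,(k-1)!}\lesssim\Big(\frac RT\Big)^{1/2}|\beta|_2,
\]
uniformly in $y$. This is acceptable for both norms.

In the Maass contribution we insert \eqref{series}. Since $\sum_\ell(20\xi)^{2\ell}/\ell!^2\ll1$, it suffices to bound, for fixed $\iota$, a sum $g(y)=\sum_jg_jy^{-2i\iota t_j}$ in which the $g_j$ do not depend on $y$ and
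\[
|g_j|\le\alpha_j\Big|\sum_r\beta_r\lambda_j(r)\Big|\,(t_jT)^{-1/2}\,\Omega(2\iota t_j+u).
\]
Let $\Gamma_m=\sum_{m\le t_j<m+1}|g_j|$. Integrating $|g|^2$ against a smooth majorant of $[1,2]$, we find
\begin{equation}\label{windows}
\int_1^2|g(y)|^2dy\ll\sum_{j,j'}\frac{|g_jg_{j'}|}{1+|t_j-t_{j'}|^2}\ll\sum_m\Gamma_m^2,\qquad\quad\sup_y|g(y)|\le\sum_m\Gamma_m.
\end{equation}
The case $R=V=1$ of \eqref{LS} gives $\sum_{m\le t_j<m+1}\alpha_j\ll m^{1+\eps}$. By Cauchy's inequality,
\[
\Gamma_m^2\ll\frac{m^\eps}T\,\Omega(2\iota m+u)^2\sum_{m\le t_j<m+1}\alpha_j\Big|\sum_r\beta_r\lambda_j(r)\Big|^2.
\]
For $n\ge0$, let $\mathscr B_n$ be the set of integers $m\ge0$ with $nT\le|2\iota m+u|<(n+1)T$. It lies in two intervals of length $O(T)$, and its elements are $O(|u|+(n+1)T)$. So \eqref{LS} yields
\begin{equation}\label{block}
\sum_{m\in\mathscr B_n}\Gamma_m^2\ll(n+1)^{-6}\Lambda_u^2.
\end{equation}
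Hence $\sum_m\Gamma_m^2\ll\Lambda_u^2$. A further use of Cauchy's inequality in each $\mathscr B_n$ gives $\sum_m\Gamma_m\ll T^{1/2}\Lambda_u$. By \eqref{windows}, these are the required bounds.

The continuous spectrum is treated in the same way, with $\Gamma_m$ an integral over $m\le t<m+1$; the integrand in \eqref{Kuz} is even. Here we use the bounds
\[
\sum_r\beta_r\tau_{it}(r)\lesssim R^{1/2}|\beta|_2,\qquad\frac{|t|^{-1}+|t|^{-1/2}}{|\zeta(1+2it)|^2}\ll(1+|t|)^{-1/2+\eps}.
\]
They give
\[
\Gamma_m^2\lesssim(1+m)^{-1+\eps}\,\Omega(2\iota m+u)^2\,\frac RT\,|\beta|_2^2,
\]
so \eqref{block} holds again.
\end{proof}

We next allow a sharp cutoff, which may depend on $Y$. From now on $P=X^{1/3}$.

\begin{lem}\label{Lsharp}
Let
\[
G^*(Y)=\max_{I\subset[Q,2Q)}\bigg|\sum_r\beta_r\sum_{q\in I}\frac{S(r,1;q)}q\,e\Big(\frac{LY\sqrt{|r|}}q\Big)\bigg|,\qquad\Lambda=\Big(T+P+\frac RT\Big)^{1/2}|\beta|_2.
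\]
Then
\[
\|G^*\|_2\lesssim\Lambda+X^{1/6}|\beta|_1,\qquad\|G^*\|_\infty\lesssim T^{1/2}\Lambda+X^{1/6}|\beta|_1.
\]
\end{lem}

\begin{proof}
Choose $w$ equal to $1$ on $[1,2]$. Given $I$, let $W$ be the trapezoidal function that equals $1$ on $\log I$ and falls linearly to $0$ over a distance $1/P$ on each side. Replacing the indicator function of $I$ by $W(\log q)w(q/Q)$ alters $O(1+Q/P)$ terms. By Weil's bound, the error is
\[
\lesssim(1+Q/P)Q^{-1/2}|\beta|_1\ll X^{1/6}|\beta|_1.
\]
The Fourier transform of $W$ is $O(\min\{1,|u|^{-1},Pu^{-2}\})$, uniformly in $I$. Thus
\[
G^*(Y)\lesssim\int_\R|G_u(Y)|\min\Big\{1,\frac1{|u|},\frac P{u^2}\Big\}du+X^{1/6}|\beta|_1,
\]
and the lemma follows from Lemma \ref{Lsmooth} and Minkowski's inequality.
\end{proof}

\section{Estimating $\EE_a(Y)$}\label{SE}

\begin{prop}\label{PE}
$\quad\|\EE_a\|_\infty\lesssim X^{4/3}\quad$ and $\quad\|\EE_a\|_2\lesssim X^{7/6}$.
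\end{prop}

\begin{proof}
Take $H=X^{1/3}$ for the first bound and $H=1$ for the second. It suffices to treat the moduli $c\sim C$, where $1\le C\le2X$. If $C\le H$, their contribution is trivially $O(XH)$.

Otherwise we apply \eqref{Four} with $J=C/H$. The errors coming from $\psi_1$, $\psi_2$ and $b_3$ add up to $O(CH\log X)$. By \eqref{roots}, those coming from $\psi_3$ add up to
\[
\ll\sum_{c\sim C}\ \sum_{|n-Y|\le c/2}\varrho_c(n)\min\Big\{1,\frac{2H}{|n-Y|}\Big\}\lesssim CH.
\]
An error $\lesssim XH$ is acceptable in both cases.

Summing over $x$, we are left with
\[
\sum_{\substack{0<|h|\le J\\|k|\le J}}\omega_{h,k}\sum_cS(h+k,h;c)\,e\Big(\frac{hY}c\Big)\qquad\text{and}\qquad\sum_{0<|h|,|k|\le J}\omega'_{h,k}\sum_cS(k,h;c).
\]
Here $c$ runs over $c\sim C$ with $c\le Y/a$. The coefficients do not depend on $c$ or $Y$. They are $O(1/|hk|)$ for $k\ne0$, and $\omega_{h,0}\ll h^{-2}$. The terms of the first sum with $h+k=0$ contribute $\lesssim C$, since $|S(0,h;c)|\le(h,c)$. We discard them.

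Apply Selberg's identity \eqref{SW} and replace $(h,k,c)$ by $(\delta h,\delta k,\delta q)$, where $\delta\le J$. The new coefficients are $O\big(\delta^{-1}|h|^{-1}(1+|k|)^{-1}\big)$. The sum of $1/\delta$ costs only a logarithm, so we fix $\delta$ and drop this factor. Put $Q=C/\delta$. The variable $q$ runs over a subinterval of $[Q,2Q)$, and $|h|,|k|\le Q/H$.

In the second sum, restrict to $|h|\sim M$ and $|k|\sim K$. After partial summation we apply Lemma \ref{Lsharp} with $r=hk$, $R=MK$ and $L=0$. We have $T=1$, $|\beta|_2\lesssim R^{-1/2}$ and $|\beta|_1\ll1$. So this part is $\lesssim Q(P^{1/2}+X^{1/6})\ll X^{7/6}$ for every $Y$.

In the first sum, restrict to $|h|\sim M$, $1+|k|\sim K$ and $|h+k|\sim M'$. It remains to bound
\[
\Sigma(Y)=\max_{I\subset[Q,2Q)}\bigg|\sum_{(h,k)}a_{h,k}\sum_{q\in I}S\big(h(h+k),1;q\big)\,e\Big(\frac{hY}q\Big)\bigg|,
\]
where there are $O(MK)$ pairs $(h,k)$ and $a_{h,k}\ll1/(MK)$. Set
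\[
r=h(h+k),\qquad R=MM',\qquad L_{h,k}=\frac h{\sqrt{|r|}},\qquad L_0=\sqrt{\frac M{M'}},\qquad T_1=\frac{MX}Q.
\]
Then $R\le2Q^2$, $|L_{h,k}|\asymp L_0$ and $M/2\le T_1\le X/H$.

Divide $\R$ into intervals of length $L_0/T_1$. Put two pairs in the same class if their values $L_{h,k}$ lie in the same interval, and let $Z$ be the number of nonempty classes. We always have $Z\ll T_1$.

If $K>M/4$, then $M'\ll K$. If $K\le M/4$, then $M'\asymp M$ and $|L_{h,k}|=1+O(K/M)$, so that $Z\ll1+T_1K/M\ll T_1K/M$. With $R^*=M\max\{M,K\}$, both cases give
\begin{equation}\label{classes}
\frac Z{MK}\ll\frac{T_1}{R^*},\qquad R\ll R^*,\qquad M^2\le R^*.
\end{equation}

Fix a class, and let $L$ be one of its values $L_{h,k}$. For the pairs in this class,
\[
e\Big(\frac{hY}q\Big)=e\Big(\frac{LY\sqrt{|r|}}q\Big)\sum_{m\ge0}\frac{(2\pi i\vartheta_{h,k})^m}{m!}\Big(\frac YX\Big)^m\Big(\frac Qq\Big)^m,
\]
where $\vartheta_{h,k}=(L_{h,k}-L)X\sqrt{|r|}/Q$ satisfies $|\vartheta_{h,k}|\le2$. For each $m$ we remove the monotone factor $q(Q/q)^m$ by partial summation, at the cost of a factor $O(Q)$. What remains is a sum $G^*$ as in Lemma \ref{Lsharp}, with $T\asymp T_1$ and
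\[
\beta_r=\sum_{\substack{(h,k)\text{ in the class}\\h(h+k)=r}}a_{h,k}\,(\vartheta_{h,k}/2)^m.
\]
It carries a factor of size at most $(8\pi)^m/m!$, which is summable over $m$.

Each $r$ arises from at most $2\tau(|r|)$ pairs. A class with $n$ pairs therefore has $|\beta|_2\lesssim n^{1/2}/(MK)$ and $|\beta|_1\ll n/(MK)$. Summing over the classes, by Cauchy's inequality and \eqref{classes},
\[
\sum|\beta|_1\ll1,\qquad\sum|\beta|_2\lesssim\Big(\frac Z{MK}\Big)^{1/2}\ll\Big(\frac{T_1}{R^*}\Big)^{1/2}.
\]
Using \eqref{classes} again, together with $QT_1/M=X$, we obtain
\[
Q\sum\Lambda\lesssim Q\Big(T_1+P+\frac R{T_1}\Big)^{1/2}\Big(\frac{T_1}{R^*}\Big)^{1/2}\ll X\Big(1+\frac P{T_1}\Big)^{1/2}.
\]
Lemma \ref{Lsharp} now gives
\[
\|\Sigma\|_2\lesssim X^{7/6},\qquad\|\Sigma\|_\infty\lesssim X(T_1+P)^{1/2}+X^{7/6}.
\]
When $H=X^{1/3}$ we have $T_1\le X^{2/3}$, and the last expression is $O(X^{4/3})$.
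\end{proof}

\section{Estimating $\DD_a(Y)$}

Define
\[
\Delta_q(Y)=\sum_{n\bmod q}\nu_q(n)\,\psi\Big(\frac{Y-n}q\Big),\qquad\DD(Y;Q)=\max_{I\subset[Q,2Q)}\bigg|\sum_{q\in I}\frac{\Delta_q(Y)}q\bigg|.
\]
By \eqref{nu} and the relation $\sum_{m\bmod\delta}\psi(u-m/\delta)=\psi(\delta u)$,
\[
\sums_{x\bmod c}\psi_3=\sum_{n\bmod c}\varrho_c(n)\,\psi\Big(\frac{Y-n}c\Big)=\sum_{q\mid c}\Delta_q(Y).
\]
Write $c=\delta q$ in the definition of $\DD_a$, and remove the monotone factor $1-a\delta q/Y$ by partial summation. This gives
\begin{equation}\label{Ddyadic}
\DD_a(Y)\ll\log X\sum_{Q\le2X}\DD(Y;Q).
\end{equation}
Here and below $Q$ and $M$ run over powers of $2$.

For $M\le J\le Q$ put
\[
\KK_J(Y;Q,M)=\max_{I\subset[Q,2Q)}\bigg|\sum_{q\in I}\ \sum_{h\sim M,\,h\le J}\frac{S(h^2,1;q)}{hq}\,e\Big(\frac{hY}q\Big)\bigg|.
\]
Insert \eqref{Four} with $J=Q$ in $\Delta_q(Y)$. The main terms are evaluated by \eqref{nu} and the errors are summed by \eqref{roots}. The terms with $h$ and $-h$ are complex conjugates, so
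\begin{equation}\label{DK}
\DD(Y;Q)\lesssim1+\sum_{M\le Q}\KK_Q(Y;Q,M).
\end{equation}
In particular, Weil's bound gives
\begin{equation}\label{DWeil}
\DD(Y;Q)\lesssim Q^{1/2}.
\end{equation}

Lemma \ref{Lsharp} applies to $\KK_J$ with $L=1$, $R=M^2$ and $\beta_{h^2}=1/h$. We have $T\asymp MX/Q\gg M$, so $R/T\ll T$. Also $|\beta|_2\ll M^{-1/2}$ and $|\beta|_1\ll1$. For $X^{2/3}\le Q\le2X$ we conclude that
\begin{equation}\label{Kspec}
\|\KK_J(\cdot\,;Q,M)\|_2\lesssim X^{1/6},\qquad\|\KK_J(\cdot\,;Q,M)\|_\infty\lesssim\frac{M^{1/2}X}Q+X^{1/3}.
\end{equation}

We shall twice use the completion inequality
\begin{equation}\label{compl}
\max_{I\subset[Q,2Q)}\Big|\sum_{q\in I}a_q\Big|\le\int_{-1/2}^{1/2}\Big|\sum_{q\sim Q}a_qe(\alpha q)\Big|\min\Big\{Q,\frac1{|\alpha|}\Big\}d\alpha.
\end{equation}

\begin{prop}\label{PD2}
$\quad\|\DD_a\|_2\lesssim X^{1/6}$.
\end{prop}

\begin{proof}
By \eqref{Ddyadic}, \eqref{DK} and \eqref{Kspec}, only $\KK_Q(Y;Q,M)$ with $Q<X^{2/3}$ has to be considered. By \eqref{compl} and Weil's bound, it suffices to bound the norm of
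\[
\sum_{q\sim Q}\sum_{h\sim M}a_{h,q}\,e(hY/q),\qquad\text{where}\quad\sum_{q,h}|a_{h,q}|^2\lesssim\frac1M.
\]
For fixed $h$, the frequencies $h/q$ are spaced $\gg M/Q^2$ apart. So an interval of length $1/X$ contains $h/q$ for $O(M+Q^2/X)$ pairs $(h,q)$. Integrating against a smooth majorant of $[X,2X]$, as in \eqref{windows}, we find that the square of the norm is
\[
\lesssim\frac{M+Q^2/X}M\ll X^{1/3}.\qedhere
\]
\end{proof}

For the pointwise bound we also need cancellation in
\[
\FF(n;Q)=\max_{I\subset[Q,2Q)}\bigg|\sum_{q\in I}\frac{\nu_q(n)}q\bigg|.
\]
Part (a) of the next lemma is a version, with sharp cutoffs, of Kaneko's moment estimate \cite[Section 3]{Ka}.

\begin{lem}\label{Lchar}
Let $X^{2/3}\le Q\le2X$.

\emph{(a)} We have $\sum_{X<n\le2X}\FF(n;Q)^6\lesssim1$.

\emph{(b)} If $(\mathrm{RH}_\theta)$ holds, then $\FF(n;Q)\lesssim Q^{\theta-1}$ for $X<n\le2X$.
\end{lem}

\begin{proof}
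Write $n^2-4=df^2$, where $d>1$ is a fundamental discriminant. The substitution $x\mapsto2x-n$ shows that $\varrho_c(n)$ counts the classes modulo $2c$ whose square is $n^2-4$ modulo $4c$. Zagier's evaluation of the corresponding Dirichlet series \cite[Proposition 3]{Za} (see also \cite[Section 2]{SY}), combined with \eqref{nu}, gives
\[
\sum_{q\ge1}\frac{\nu_q(n)}{q^s}=\frac1{\zeta(s)}\sum_{c\ge1}\frac{\varrho_c(n)}{c^s}=\frac{L(s,\chi_d)}{\zeta(2s)}\sum_{f_1f_2\mid f}\frac{\mu(f_1)\chi_d(f_1)}{f_1^s\,f_2^{2s-1}}.
\]
Thus $q\mapsto\nu_q(n)$ is a Dirichlet convolution $g*\chi_d$, with $\sum_{m\le4X}|g(m)|m^{-1/2}\lesssim1$.

For $V$ a power of $2$, put
\[
\CC_d(V)=\max_{I\subset[V,2V)}\bigg|\sum_{v\in I}\frac{\chi_d(v)}v\bigg|.
\]
For $m<2Q$, the integers in $[Q/m,2Q/m)$ lie in at most two ranges $[V,2V)$. These have $V\le2Q$ and $m^{-1/2}\ll(V/Q)^{1/2}$. Hence
\begin{equation}\label{FC}
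\FF(n;Q)\lesssim\max_{V\le2Q}\Big(\frac VQ\Big)^{1/2}\CC_d(V).
\end{equation}

(a) Heath-Brown's large sieve \cite[Corollary 3]{HB} states that
\[
\sum_\chi\Big|\sum_{v\le U}a_v\chi(v)\Big|^2\ll_\eps(DU)^\eps(D+U)\,U\max_v|a_v|^2,
\]
where $\chi$ runs over the real primitive characters of conductor at most $D$. We apply it to the cube of $\sum_{v\sim V}e(\alpha v)\chi_d(v)/v$. This cube has length at most $8V^3$ and coefficients $\lesssim V^{-3}$. With \eqref{compl} and Minkowski's inequality we get
\[
\sum_{d\le4X^2}\CC_d(V)^6\lesssim\frac{X^2+V^3}{V^3}.
\]
Each $d$ arises from $O(\log X)$ values of $n$, because $\frac12(n+f\sqrt d)$ is a unit of $\mathbb Q(\sqrt d)$ lying in $(1,2X)$. By \eqref{FC}, the sum in (a) is $\lesssim(X^2+Q^3)/Q^3\ll1$.

(b) By Littlewood's argument (see \cite[Lemma 1]{By}), $(\mathrm{RH}_\theta)$ implies $L(s,\chi_d)\ll_\eps(d|s|)^\eps$ for $\Re s\ge\theta+\eps$. Perron's formula and partial summation give $\CC_d(V)\lesssim V^{\theta-1}$. Since $\theta\ge\frac12$, the claim follows from \eqref{FC}.
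\end{proof}

\begin{prop}\label{PDinf}
For $\kappa$ as in Theorem \ref{T1} we have $\DD_a(X)\lesssim X^\kappa$.
\end{prop}

\begin{proof}
Note that $\frac13\le\kappa\le\frac25$. By \eqref{Ddyadic} and \eqref{DWeil}, it suffices to bound $\DD(X;Q)$ for $X^{2\kappa}<Q\le2X$. Put $H=X^{2-4\kappa}$, so that $H\le Q$. Fix a smooth function $\eta\ge0$, supported in $(0,1)$, with integral $1$.

By \eqref{nu} we have $\sum_{n\bmod q}\nu_q(n)=S(0,1;q)=\mu(q)$. Therefore, for $v\ge0$,
\[
\Delta_q(X)=\Delta_q(X+v)-\frac{\mu(q)v}q+\sum_{X<n\le X+v}\nu_q(n).
\]
Taking $v=Hu$ and integrating against $\eta(u)$, we get
\begin{equation}\label{unsmooth}
\DD(X;Q)\ll\max_{I\subset[Q,2Q)}\bigg|\sum_{q\in I}\frac1q\int_0^1\Delta_q(X+Hu)\eta(u)\,du\bigg|+1+\sum_{X<n\le X+H}\FF(n;Q).
\end{equation}

The integral has the absolutely convergent expansion
\[
-\sum_{h\ne0}\frac{S(h^2,1;q)}{2\pi ih}\int_0^1e\Big(\frac{h(X+Hu)}q\Big)\eta(u)\,du.
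\]
Let $J=X^\eps Q/H$ with $\eps$ small, so that $J\le Q$. Repeated integration by parts shows that the terms with $|h|>J$ contribute $O_\eps(X^{-10})$. To the other terms we apply the second bound in \eqref{Kspec}, at $Y=X+Hu$. So the first term in \eqref{unsmooth} is
\[
\lesssim\frac{J^{1/2}X}Q+X^{1/3}\lesssim\frac X{(QH)^{1/2}}+X^{1/3}\ll X^\kappa.
\]

If $\kappa=\frac5{13}$, then $H=X^{6/13}$. By H\"older's inequality and Lemma \ref{Lchar}(a), the last sum in \eqref{unsmooth} is $\lesssim H^{5/6}=X^\kappa$. If $(\mathrm{RH}_\theta)$ holds and $\kappa=2/(7-2\theta)$, then by Lemma \ref{Lchar}(b) that sum is
\[
\lesssim HQ^{\theta-1}\le X^{2-(6-2\theta)\kappa}=X^\kappa.\qedhere
\]
\end{proof}

Lemmas \ref{Lred} and \ref{Lsaw}, together with Propositions \ref{PE} and \ref{PDinf}, prove Theorem \ref{T1} and Proposition \ref{P3}. The same lemmas, with Propositions \ref{PE} and \ref{PD2}, prove Theorem \ref{T2}.

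\begin{remark}\label{R}
Even with $(\mathrm{RH}_{1/2})$, our argument does not pass the exponent $\frac43$. The terms of $\DD_a(X)$ with $h=1$ and $q\asymp X^{2/3}$ give the sum
\[
\sum_{q\asymp X^{2/3}}\frac{S(1,1;q)}q\,e\Big(\frac Xq\Big).
\]
Weil's bound and \eqref{Kspec} both estimate it by $X^{1/3+\eps}$, and Lemma \ref{Lchar}(b) gives the same size in \eqref{unsmooth}. Any further progress along these lines needs a power saving here, which we have not been able to obtain. The same sum is responsible for the barrier $\frac23$ in the prime geodesic theorem.
\end{remark}

\section{An application to reduced quadratic irrationals}

A quadratic irrational $\omega\in(0,1)$ is reduced if its continued fraction is purely periodic. Let $D$ be its discriminant, and let $\eps_0(\omega)=\frac12(u+v\sqrt D)>2$ correspond to the least positive solution of $u^2-Dv^2=4$. The length of $\omega$ is $\rho(\omega)=2\log\eps_0(\omega)$.

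We use the following correspondence from \cite[Proposition 4.3]{KOPS}, recalled in \cite[Section 5]{Bo}. The words with first letter $B$ and last letter $A$ are in bijection with the pairs $(\omega,k)$, where $\omega$ is reduced and $k\ge1$. The word attached to $(\omega,k)$ has trace $\eps_0(\omega)^k+\eps_0(\omega)^{-k}$.

\begin{proof}[Proof of Proposition \ref{P4}]
Let $\Pi(N)$ be the number of reduced $\omega$ with $\eps_0(\omega)<N$. The pairs with $k=1$ show that $\Pi(N)\le\Psi_{\ev}(N+1)\ll N^2$. In the other direction, a word of trace at most $N$ has $\eps_0(\omega)<N^{1/k}$, and hence $k\le2\log N$. So
\[
\Psi_{\ev}(N)\le\sum_{k\le2\log N}\Pi(N^{1/k})=\Pi(N)+O(N\log N).
\]
By Proposition \ref{P3}, these two inequalities give
\[
\Pi(N)=\frac{N^2\log2}{2\zeta(2)}+O_\eps(N^{1+\kappa+\eps}).
\]
The substitution $N=\mathrm e^{X/2}$ yields the proposition.
\end{proof}

\end{document}
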